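# Efficient estimation and a sharp smoothness threshold in a longitudinal partially linear model with a time-varying single index

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the model of Jiang, Ma and Wang (2015), an unknown function $m$ is applied to an index whose weights $w(t)$ are unknown functions of time. They proved root-$n$ normality for the linear coefficient when $m$ has more than three derivatives, and left efficiency open. We attain the semiparametric efficiency bound when the within-subject covariance is an unknown measurable function of the covariates, and we determine how much smoothness is needed. Let $m$ and $w$ have Hölder orders $q$ and $s$. At a fixed law, under a mild design condition, a Lipschitz $m$ and $s>1/2$ suffice. For $s<1/2$, no estimator is root-$n$ consistent at every law. For $q>1$, estimation that is efficient uniformly over laws is possible if and only if $s>1/2$ and $q>1+1/(2s)$. For all $q>1$ and $s>1/2$, the minimax exponent is $\min\{1/2,\,qs/(2s+1)\}$.

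## 1. Introduction

A single index model summarizes several covariates by one score and leaves the effect of that score unspecified. Carroll et al. (1997) added a linear component and a known outer link. Jiang, Ma and Wang (2015) then let the weights of the score change with time. This paper asks how accurately the linear component of their model can be estimated, and under how little smoothness.

Consider $n$ independent and identically distributed subjects. A subject has $M$ visits. At visit $k$ we record a time $T_k\in[0,1]$, covariates $X_k\in\mathbb R^{d_\beta}$ and $Z_k\in\mathbb R^{d_w}$ with $d_w\ge2$, and a response $D_k$. Let $\mathcal X$ collect $M$ and all times and covariates of the subject. The model is

$$E(D_k\mid\mathcal X)=H\big[m\{w(T_k)^\top Z_k\}+\beta^\top X_k\big],\tag{1}$$

where $H$ is known and $w(t)$ has positive entries that sum to one. We condition on all of $\mathcal X$, as is usual when a nondiagonal working covariance is used (Pepe and Anderson, 1994).

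Write $\theta=(\beta,m,w)$, let $\eta_\theta$ be the argument of $H$, and let $\mu_\theta=H(\eta_\theta)$. A subscript $0$ marks true values. We omit the visit index, so that a visit-level quantity also denotes a vector of length $M$. Put $\varepsilon=D-\mu_0$, $\Sigma=\operatorname{cov}(D\mid\mathcal X)$ and $U=w_0(T)^\top Z$.

The difference of two weight functions is determined by its last $d_w-1$ entries $h$, and we identify it with $h$. It changes the index by $h(T)^\top V$, where $V=(Z^{(2)}-Z^{(1)},\dots,Z^{(d_w)}-Z^{(1)})^\top$. The derivative of the mean in a direction $x=(b,g,h)$ is therefore

$$\mathcal A_0x=H'(\eta_0)\{b^\top X+g(U)+m_0'(U)h(T)^\top V\}.$$

With $\langle f_1,f_2\rangle=E(f_1^\top f_2)$, define the matrix $\mathcal I$ by

$$b^\top\mathcal Ib=\inf_{g,h}\langle\mathcal A_0x,\Sigma^{-1}\mathcal A_0x\rangle,$$

where $g(U)$ and $h(T)$ are square integrable. Suppose $\mathcal I$ is nonsingular. For each $c\in\mathbb R^{d_\beta}$, the Riesz theorem gives $\xi_c$ in the closure of the range of $\mathcal A_0$ such that $a_c=\Sigma^{-1}\xi_c$ satisfies

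$$\langle a_c,\mathcal A_0x\rangle=c^\top b\quad\text{for all }x,\qquad\langle a_c,\Sigma a_c\rangle=c^\top\mathcal I^{-1}c.\tag{2}$$

**Proposition 1.** *Assume conditions (A1)–(A3) of Section 2.3 with $q\ge1$, and let $U$ have a density. Every regular estimator of $\beta$ has asymptotic covariance at least $\mathcal I^{-1}$. An estimator is regular and attains this bound if, for every $c$,*

$$\sqrt n\,c^\top(\hat\beta-\beta_0)=n^{-1/2}\sum_{i=1}^na_c(\mathcal X_i)^\top\varepsilon_i+o_p(1).\tag{3}$$

The bound is of the type derived by Chamberlain (1992). The difficulty lies in attaining it. Theorem 2 of Jiang, Ma and Wang (2015) gives root-$n$ normality of a kernel-spline estimator when $m_0\in C^q$ with $q>3$ and the index has a Lipschitz density bounded away from zero. Their discussion asks for an efficient estimator.

Related work treats nuisance functions that enter linearly, or an index with constant weights. Cheng, Zhou and Huang (2014) obtain efficiency in additive models when the covariance is correctly specified. Cheng, Honda and Li (2016) treat varying coefficients with a covariance that depends only on time. For constant index weights, see Chen et al. (2015), Kuchibhotla and Patra (2020) and Zhang et al. (2026). Lin et al. (2022) estimate coefficient functions inside an unknown link. The general sieve theory of Ai and Chen (2003) allows nonlinear dependence on unknown functions, under differentiability and rate conditions. We know of no result giving the smoothness that the nested model (1) requires.

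We give two efficient estimators and matching lower bounds. The first estimator needs only a Lipschitz $m_0$ and never estimates $m_0'$. It is a localized form of the augmented minimax linear estimator of Hirshberg and Wager (2021). Gu et al. (2026) and Gu (2026) use related weights over nonconvex classes. They obtain root-$n$ consistency in partially linear models by comparison with the residual $X-E(X\mid T,Z)$, which in general is not the efficient weight in (1). Our new step is to show that weights with quadratically small bias exist arbitrarily close to $a_c$. As in Härdle and Stoker (1989), integration by parts moves the derivatives off $m$.

The second estimator is valid uniformly over laws. It removes the product of the errors in $m'$ and $w$ by a finite recursion. Estimating the two factors from separate samples is an idea of Robins et al. (2008) and Newey and Robins (2018). Here one factor is a derivative and each factor biases the estimate of the other, so we iterate the correction. The resulting threshold $q=1+1/(2s)$ also occurs for a *known* functional of smoothness $q\le2$ in Gaussian white noise (Ibragimov, Nemirovskii and Khas'minskii, 1986; see Koltchinskii and Zhilova, 2021).

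Section 2 defines the estimators and states the theorems. Section 3 records what remains open. The proofs are in Appendices A–D.

## 2. Estimation procedures and their properties

### 2.1. Notation

Let $\|f\|^2=\langle f,f\rangle$. Densities and conditional expectations of visit-level variables refer to the finite measure $f\mapsto E\sum_kf_k$. The norm $\|\cdot\|_2$ refers to Lebesgue measure.

For $s>0$, let $l$ be the largest integer below $s$. The Hölder norm $\|f\|_{(s)}$ is the sum of the supremum norms of $f,\dots,f^{(l)}$ and the $(s-l)$-Hölder constant of $f^{(l)}$. Thus order one means Lipschitz. Let $\Theta=\Theta(q,s,L)$ contain the $\theta$ with $|\beta|,\|m\|_{(q)},\|w\|_{(s)}\le L$ and with $w(t)$ in the closed simplex. The function $m$ is defined on all of $\mathbb R$.

We set aside a fixed number of blocks of $\lfloor n/\log n\rfloor$ subjects. The remaining subjects form the main block. A *fresh* block is one not used before. The symbols $\mathbb P_n$, $\langle\cdot,\cdot\rangle_n$ and $\|\cdot\|_n$ refer to the block in use.

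An event holds with *overwhelming probability* if its complement has probability $O(n^{-A})$ for every $A$. We write $F\prec G$, or $F=O_\prec(G)$, if $|F|\le n^\iota G$ with overwhelming probability for every $\iota>0$. These bounds will be uniform, so polynomially many of them hold simultaneously. The symbol $\lesssim$ hides a constant.

### 2.2. Estimation by balancing and by recursive correction

Both estimators begin with the same step.

*Step 1.* Let $\alpha=\min(q,s)$ and $\lambda_n=n^{-\alpha/(2\alpha+1)}$. Take a minimal $\lambda_n$-net of $\Theta$ for the supremum distance between the $\eta_\theta$ over the bounded covariate range. On the first block, let $\tilde\theta$ minimize $\|D-\mu_\theta\|_n$ over the net. Write $\tilde\eta$ and $\tilde\mu$ for the fitted values.

On a second block, and for each value of $M$, average $(D-\tilde\mu)(D-\tilde\mu)^\top$ within cubes of side $1/\log n$ in the covariate space. Clip the eigenvalues to $[1/C_0,C_0]$, with $C_0$ as in (A1) below. Call the result $\Omega(\mathcal X)$.

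**The balancing estimator.** On the main block, put

$$\hat\Theta=\{\theta\in\Theta:\|\eta_\theta-\tilde\eta\|_n\le n^{-1/4}/\log n\}.$$

For a coordinate vector $c$ and an array $a$ with one entry per visit, define

$$B(a)=\sup_{\theta_1,\theta_2\in\hat\Theta}\big|\langle a,\mu_{\theta_1}-\mu_{\theta_2}\rangle_n-c^\top(\beta_1-\beta_2)\big|.$$

Let $\hat a$ minimize the strictly convex function $\langle a,\Omega a\rangle_n+nB(a)^2$, and set

$$c^\top\hat\beta_B=c^\top\tilde\beta+\langle\hat a,D-\tilde\mu\rangle_n.$$

**The corrected estimator.** Here $q>1$ and $s>1/2$. In Steps 2–4 and Appendix C, replace $q$ by $\min(q,2)$. Let $\delta=n^{-s/(2s+1)}$, and let $c_0$ be the exponent in Lemma 4. Fix $\gamma>0$ with

$$3\gamma\le c_0(q-1),\qquad\gamma<s-\tfrac12,\qquad\gamma\le\frac1{4s+2}.\tag{4}$$

If $q>1+1/(2s)$, also require $3\gamma\le qs/(2s+1)-1/2$.

Take the interval spanned by the values of $\tilde w(T)^\top Z$ in the first block, shorten it by $1/\log n$ at each end, and call it $\mathcal U_n$. Let $\mathbb S(J,K)$ be the space of $x=(b,g,h)$ such that

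- $g$ is linear on each of $J$ equal cells of $\mathcal U_n$ and zero elsewhere;
- $h$ is a polynomial of degree at most $\lceil s\rceil$ on each of $K$ equal cells of $[0,1]$.

Continuity is not imposed, and $g'$ is taken within cells. Let $K(e)$ be the smallest power of two that is at least $e^{-1/s}$.

Given a current value $\theta^\circ$, let $U^\circ=w^\circ(T)^\top Z$ and $\eta^\circ=\eta_{\theta^\circ}$. We keep the visits with $U^\circ\in\mathcal U_n$. On kept visits define

$$\begin{aligned}
Y&=D-H(\eta^\circ)+H'(\eta^\circ)\eta^\circ,\\
\mathcal Ax&=H'(\eta^\circ)\{b^\top X+g(U^\circ)+\tilde m'(U^\circ)h(T)^\top V\},\\
\mathcal B(g,h)&=H'(\eta^\circ)\{g'(U^\circ)-\tilde m'(U^\circ)\}h(T)^\top V.
\end{aligned}$$

All three are zero on the other visits. A *fit* of a response $y$ is a minimizer of $\|y-\mathcal Ax\|_n$ on a fresh block.

*Step 2.* Start from $\theta^\circ=\tilde\theta$ and put $\delta_j=\max(\delta,n^{-c_0-j\gamma})$. For $j=0,1,\dots$, as long as $\delta_j>\delta$, fit $Y$ over $\mathbb S(\lceil n^{-\gamma}/\delta_j\rceil,K(\delta))$ and replace $\theta^\circ$ by $(\hat b,\hat g,w^\circ+\hat h)$. After this step, $\theta^\circ$ stays fixed.

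*Step 3.* Put

$$J=\lceil n^{-\gamma}/\delta\rceil,\qquad e_*=\max(n^{-1/2},n^{3\gamma}\delta^q),\qquad e_j=\max(e_*,n^{-j\gamma}\delta).$$

An estimator of level $0$ is a fit of $Y$ over $\mathbb S(J,K(e_0))$. To obtain one of level $j+1$, compute two estimators of level $j$ from disjoint sets of blocks. Take $\hat g$ from the first and $\check h$ from the second, and fit $Y-\mathcal B(\hat g,\check h)$ over $\mathbb S(J,K(e_{j+1}))$. Stop at the first level with $e_j=e_*$.

*Step 4.* Take $\hat g$ and $\check h$ from two estimators of the last level, again computed from disjoint blocks. Let $W$ be the inverse of the submatrix of $\Omega$ for the kept visits, padded with zeros. On the main block, regress $Y-\mathcal B(\hat g,\check h)$ on $\mathcal Ax$, $x\in\mathbb S(J,K(n^{-\gamma}e_*))$, by least squares with weight matrix $W$. The $b$-component of the solution is $\hat\beta_C$.

This estimator has the form $\mathbb P_n\hat A^\top\{Y-\mathcal B(\hat g,\check h)\}$, where $\hat A$ is the $M\times d_\beta$ matrix of least squares weights. Its sandwich covariance is $\hat\Lambda=\mathbb P_n[\hat A^\top\{D-H(\eta^\circ)\}]^{\otimes2}$, where $v^{\otimes2}=vv^\top$.

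### 2.3. Asymptotic properties and lower bounds

We use the following conditions.

**(A1)** $H$ is twice continuously differentiable and $H'>0$. The variables $M$, $|X|$, $|Z|$ and $E\{\exp(|\varepsilon|/C_0)\mid\mathcal X\}$ are at most $C_0$. The eigenvalues of $\Sigma$ lie in $[1/C_0,C_0]$.

**(A2)** $\theta_0\in\Theta(q,s,L-1)$, the entries of $w_0$ are at least $1/C_0$, and $T$ has a density bounded by $C_0$.

**(A3)** The eigenvalues of $\mathcal I$ are at least $1/C_0$. If $\theta_n\in\Theta$ and $\|\eta_{\theta_n}-\eta_0\|\to0$, then $|\beta_n-\beta_0|+\|w_n-w_0\|_\infty\to0$.

**(A4)** Let $Z^-=(Z^{(2)},\dots,Z^{(d_w)})$. For some finite Borel measure $\nu$, the vector $(T,U,Z^-)$ has a density $p$ with respect to $dt\,du\,d\nu$. This density is locally bounded away from zero on a relatively open set $O$ that carries the law. For each $t\in[0,1]$, the set $O$ contains a compact product $G\times F\times Q$ in which $G$ is a neighborhood of $t$ in $[0,1]$, $F$ is an interval on which $m_0$ is not constant, and $\nu|_Q$ is not carried by an affine hyperplane.

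**(A5)** The density of $T$ is at least $1/C_0$, and $(T,U)$ has a density bounded by $C_0$. The support of $U$ is an interval $\mathcal U$, on which its density is at least $\operatorname{dist}(u,\partial\mathcal U)^\kappa/C_0$ for some $\kappa\ge0$.

**(A6)** The eigenvalues of $E\{m_0'(U)^2\operatorname{cov}(V\mid T,U)\mid T\}$ are at least $1/C_0$.

For a fixed law, compactness shows that the second part of (A3) is just identifiability of $(\beta,w)$. Condition (A4) holds, for example, if $m_0$ is one-to-one and $(T,Z)$ has a positive continuous density on an open set that carries the law and meets every time slice. It also allows discrete entries in $Z^-$. No smoothness is assumed for $\Sigma$, for any density, or for $E(X\mid T,Z)$.

**Theorem 1.** *Fix a law that satisfies (A1)–(A4) with $q=1$ and $s>1/2$. Then $\hat\beta_B$ satisfies (3). In particular,*

$$\sqrt n(\hat\beta_B-\beta_0)\xrightarrow{d}N(0,\mathcal I^{-1}).$$

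Theorem 1 answers the efficiency question of Jiang, Ma and Wang (2015). It needs less smoothness of $m_0$ and $w_0$ than the $C^1$ assumptions that they use for identification.

To describe uniform behavior, we let the law depend on $n$. A sequence of laws is *admissible* if it satisfies (A1)–(A3), (A5) and (A6) with $q,s,L,C_0,\kappa$ fixed. Estimators may use these constants.

**Theorem 2.** *Let $q>1$, $s>1/2$ and $\rho=\min\{1/2,\,qs/(2s+1)\}$. Let $\Omega$ be any working covariance with eigenvalues in $[1/C_0,C_0]$ that is computed without the main block. Along every admissible sequence,*

*(a) $\hat\beta_C-\beta_0=O_p(n^{-\rho+3\gamma})$, where $\gamma$ may be chosen arbitrarily small.*

*If $q>1+1/(2s)$, the following also hold.*

*(b) $\hat\Lambda$ and $\hat\Lambda^{-1}$ are $O_p(1)$, and $\sqrt n\,\hat\Lambda^{-1/2}(\hat\beta_C-\beta_0)\xrightarrow{d}N(0,\mathbf I)$.*

*(c) If $\sup|\Omega-\Sigma|=o_p(1)$, then $\hat\Lambda\le\mathcal I^{-1}+o_p(1)$.*

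*(d) If the law is fixed and $\Omega$ comes from Step 1, then $\hat\beta_C$ satisfies (3).*

For twice differentiable weights, the condition is $q>5/4$. The next theorem shows that the smoothness conditions are sharp, even for independent observations.

**Theorem 3.** *Let $M=1$, $d_w=2$, $d_\beta=1$ and $q>1$, and let $H$ be the identity. The following hold for every estimator $\hat\beta$.*

*(a) If $s>1/2$ and $\iota>0$, some admissible sequence with $\Sigma=1$ has*
$$\liminf_nP\big(|\hat\beta-\beta_0|\ge n^{-qs/(2s+1)-\iota}\big)\ge\tfrac12.$$

*(b) Suppose that $s\le1/2$, or that $s>1/2$ and $q=1+1/(2s)$. For every $A>0$, some admissible sequence has*
$$\liminf_nP\big(\sqrt n\,|\hat\beta-\beta_0|\ge A\big)\ge\tfrac14.$$
*Along it, $\mathcal I$ exceeds an absolute positive constant and $\Sigma$ converges uniformly to a known function.*

*(c) If $s<1/2$, there is a fixed law satisfying (A1)–(A6), with $m_0$ linear on the range of the index, under which $\sqrt n(\hat\beta-\beta_0)$ is not tight.*

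*The constants of admissibility do not depend on the estimator. In (b) they may depend on $A$.*

Theorems 2(a) and 3(a), with the parametric lower bound, show that $\rho$ is the minimax exponent. Moreover, for $q>1$, estimators with the uniform efficiency properties (b) and (c) of Theorem 2 exist for every instance of the model and every choice of constants if and only if

$$s\cdot\min(q-1,\,1)>\tfrac12.$$

The lower bounds that involve $q$ use a covariate $X$ that is a function of $Z$ and oscillates faster as $n$ grows. They therefore do not conflict with Theorem 1. Part (c) shows that the value $1/2$ in Theorem 1 cannot be lowered.

## 3. Conclusion and discussion

The efficiency bound in model (1) can be attained without modeling the within-subject covariance. At a fixed law, the nesting of $w$ inside $m$ requires no more than a Lipschitz $m$. Uniformly over laws, it requires exactly $q>1+1/(2s)$.

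We have not settled efficiency at a fixed law when $s=1/2$, or the minimax exponent for $s\le1/2$. On and below the curve $q=1+1/(2s)$, we determine the rate only up to factors $n^{o(1)}$. The procedures use known smoothness bounds and a global least squares start, and we make no claim about their computational cost.

## Appendix A. Proof of Proposition 1 and two lemmas

Call $x=(b,g,h)$ *smooth* if $g\in C_c^\infty$ and $h\in C^\infty$. The images of smooth directions are dense in the range of $\mathcal A_0$. For smooth $x$ and small $t$, we have $\theta_0+tx\in\Theta$, and the mean changes by $O(t)$ uniformly. Since $m_0$ is Lipschitz and $U$ has a density, dominated convergence gives

$$\|t^{-1}(\mu_{\theta_0+tx}-\mu_0)-\mathcal A_0x\|\to0.\tag{5}$$

*Proof of Proposition 1.* Let $\varepsilon_A$ be $\varepsilon1\{|\varepsilon|\le A\}$ minus its conditional mean. Then $\Sigma_A=E(\varepsilon\varepsilon_A^\top\mid\mathcal X)$ tends to $\Sigma$ uniformly as $A\to\infty$. Take smooth $x_1,\dots,x_{d_\beta}$ whose $b$-components are the coordinate vectors, and put $\theta_t=\theta_0+\sum_lt_lx_l$. Multiply the conditional law of $D$ by

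$$1+\varepsilon_A^\top\Sigma_A^{-1}(\mu_{\theta_t}-\mu_0).$$

This gives a submodel with mean $\mu_{\theta_t}$. It is differentiable in quadratic mean, with scores $\varepsilon_A^\top\Sigma_A^{-1}\mathcal A_0x_l$. By the choice of $A$ and the $x_l$, its information can be made arbitrarily close to $\mathcal I$. The convolution theorem gives the bound.

In any regular submodel, differentiating (1) shows that the score $S$ satisfies $E(\varepsilon S\mid\mathcal X)=\mathcal A_0x$. Hence $E(a_c^\top\varepsilon S)=c^\top b$ by (2), and (3) implies regularity by Le Cam's third lemma. ∎

**Lemma 1.** *Under (A1) and (A2), $\|\tilde\eta-\eta_0\|\prec\lambda_n$. On any block, uniformly over $\Theta$, each of $\|\eta_\theta-\eta_0\|$ and $\|\eta_\theta-\eta_0\|_n$ is at most twice the other plus $O_\prec(\lambda_n)$. For a fixed law, the $\Omega$ of Step 1 converges to $\Sigma$ in $L_2$, in probability.*

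*Proof.* By the entropy bound for Hölder balls, the net has log-cardinality $O(\lambda_n^{-1/\alpha})=O(n\lambda_n^2)$. The variables $|D-\mu_\theta|^2-|\varepsilon|^2$ and $|\eta_\theta-\eta_0|^2$ have means comparable to $\|\eta_\theta-\eta_0\|^2$. They satisfy Bernstein's moment condition with a variance factor of the same order. So, with overwhelming probability and for all net points, each average differs from its mean by at most half that mean plus $C\lambda_n^2\log n$. Comparing $\tilde\theta$ with the net point nearest to $\theta_0$ proves the first claim. Approximation by net points proves the second.

The partitioning regression estimate is $L_2$-consistent for every square integrable response if the cubes shrink and their number is negligible relative to the sample size (Györfi et al., 2002, Theorem 4.2). Apply this to $\varepsilon\varepsilon^\top$. Using residuals instead changes the estimate in expected $L_1$ norm by $O(\|\tilde\mu-\mu_0\|)$. Clipping does not increase the Frobenius distance to $\Sigma$, and it makes the estimate bounded. ∎

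**Lemma 2.** *Fix the law and take $\Omega$ from Step 1. Let $\hat a$ be weights on the main block that do not use its responses, and let $R_n\ge0$. Suppose that*

$$\langle\hat a,\Omega\hat a\rangle_n+R_n\le c^\top\mathcal I^{-1}c+o_p(1),$$

*and that $\langle\hat a,\mathcal A_0x\rangle_n\to c^\top b$ in probability for every smooth $x$. Then $R_n=o_p(1)$ and $\langle\hat a-a_c,\varepsilon\rangle_n=o_p(n^{-1/2})$.*

*Proof.* We have $\|\hat a\|_n=O_p(1)$. Approximating $\xi_c$ by images of smooth directions and using (2) gives $\langle\hat a,\xi_c\rangle_n\to c^\top\mathcal I^{-1}c$. Lemma 1 gives $\|\Omega^{-1}\xi_c-a_c\|_n=o_p(1)$. With $f=\hat a-\Omega^{-1}\xi_c$, it follows that

$$\langle f,\Omega f\rangle_n+R_n=\langle\hat a,\Omega\hat a\rangle_n+R_n-2\langle\hat a,\xi_c\rangle_n+\langle\xi_c,\Omega^{-1}\xi_c\rangle_n\le o_p(1).$$

Thus $R_n$ and $\|\hat a-a_c\|_n$ are $o_p(1)$. Given the covariates and the other blocks, $\langle\hat a-a_c,\varepsilon\rangle_n$ has mean zero and variance $o_p(1/n)$. ∎

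## Appendix B. Proof of Theorem 1

**Lemma 3.** *Under the conditions of Theorem 1, there are bounded functions $a(\mathcal X)$, arbitrarily close to $a_c$ in $\|\cdot\|$, such that*

$$|\langle a,\mu_\theta-\mu_0\rangle-c^\top(\beta-\beta_0)|\le C_a\|\eta_\theta-\eta_0\|^2$$

*for all $\theta\in\Theta$ with $\|\eta_\theta-\eta_0\|$ sufficiently small.*

*Proof.* Use coordinates $(t,u,z)$ for $(T,U,Z^-)$, which determines $(T,Z)$. In these coordinates $V$ equals

$$v=N(t)z-\frac{u\mathbf 1}{w_0^{(1)}(t)},\qquad N(t)=\mathbf I+\frac{\mathbf 1\,w_0^-(t)^\top}{w_0^{(1)}(t)},$$

where $w_0^-$ omits the first entry of $w_0$. We have $\det N=1/w_0^{(1)}$, so $N$ and $N^{-1}$ are bounded.

A *test function* is a bounded measurable $\phi(t,u,z)$ that vanishes off a compact subset of $O$ and has two bounded continuous derivatives in $u$. For such a function, $\phi/p$ is bounded.

*(i) An auxiliary test function.* There is a vector $\psi$ of test functions such that, for every $t$,

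$$\int\psi\,d\nu=0,\qquad\iint\psi\,v^\top m_0'(u)\,du\,d\nu=\mathbf I.\tag{6}$$

To see this, take a product $G\times F\times Q$ from (A4). Choose a smooth $f$ supported inside $F$ with $\int fm_0'=1$. Let $\bar z$ be the $\nu$-mean of $z$ on $Q$, and let $C_Q=\int_Q(z-\bar z)^{\otimes2}d\nu$. For $t\in G$, the function

$$\psi=f(u)\,N(t)^{-\top}C_Q^{-1}(z-\bar z)1_Q(z)$$

satisfies (6). Finitely many sets $G$ cover $[0,1]$, and for each $t$ we use the first one containing it.

*(ii) Approximating the efficient weight.* Put $f_c=H'(\eta_0)a_c$ and $\bar f=E(f_c\mid T,Z)$. By (2), $\bar f$ is orthogonal to every $g(U)$ and every $m_0'(U)h(T)^\top V$. We claim that $\bar f$ is an $L_2$ limit of functions $\phi/p$, where $\phi$ is a test function with

$$\iint\phi\,dt\,d\nu=0\ \text{ for all }u,\qquad\iint\phi\,m_0'(u)\,v\,du\,d\nu=0\ \text{ for all }t.\tag{7}$$

Consider first the test functions

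$$f(u)\{1_{R_1}(t,z)/|R_1|-1_{R_2}(t,z)/|R_2|\}.$$

Here $R_1,R_2$ are closed rational boxes of positive $dt\,d\nu$ measure $|R_l|$, the function $f$ is in $C_c^\infty$, and the product of the supports lies in $O$. These functions satisfy the first equation in (7).

Suppose a square integrable $\xi(T,U,Z^-)$ is orthogonal to all the corresponding $\phi/p$. There are countably many pairs of boxes. So for almost every $u$, the function $\xi(\cdot,u,\cdot)$ has the same average over all such boxes in the $u$-section of $O$. It is then almost everywhere constant on that section, and $\xi$ is a function of $U$. Since $\bar f$ is orthogonal to functions of $U$, it can be approximated by $\phi_1/p$, with $\phi_1$ a linear combination of these test functions.

Let $r(t)=\iint\phi_1m_0'v\,du\,d\nu$. The density of $T$ is bounded and $E\{\bar fm_0'(U)V\mid T\}=0$, so $\|r\|_2\lesssim\|\phi_1/p-\bar f\|$. By (6), $\phi=\phi_1-r^\top\psi$ satisfies both equations in (7). Also $\|r^\top\psi/p\|\lesssim\|r\|_2$. This proves the claim.

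Next, truncation and recentering approximate $f_c-\bar f$ by a bounded $f_1$ with $E(f_1\mid T,Z)=0$. Then $f_*=f_1+\phi/p$ is bounded and close to $f_c$, so $\langle f_*,X\rangle$ is close to $c$. Do this for each coordinate vector, and recombine the results by a matrix close to the identity. We may then assume $\langle f_*,X\rangle=c$ exactly.

*(iii) Expanding the bias.* Put

$$h=w-w_0,\quad g=m-m_0,\quad\Delta=\|\eta_\theta-\eta_0\|,\quad e=|\beta-\beta_0|+\|h\|_2.$$

By (A3), $e$ and $\|h\|_\infty$ tend to zero with $\Delta$. Since $m$ is Lipschitz, $\|g(U)\|\lesssim\Delta+e$.

The map $u\mapsto u+h^\top v$ is affine and within $O(|h(t)|)$ of the identity on bounded sets. Changing variables and expanding the test function gives

$$\int\phi\{m(u+h^\top v)-m(u)\}\,du=-h^\top\!\int\partial_u(\phi v)\,m\,du+O(|h(t)|^2).$$

Write $m=m_0+g$ on the right, and integrate the $m_0$ term by parts. For a test function that satisfies the first equation in (7), we obtain

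$$\int\phi\{m(u+h^\top v)-m_0(u)\}=\int\phi\,m_0'h^\top v-\int h^\top\partial_u(\phi v)\,g+O(\|h\|_2^2),\tag{8}$$

where the integrals are with respect to $dt\,du\,d\nu$. For the $\phi$ of part (ii), the first term on the right vanishes. The second is $O(\|h\|_2\|g(U)\|)$, because $p$ is bounded below on the support of $\phi$. Hence

$$|\langle f_*,\eta_\theta-\eta_0\rangle-c^\top(\beta-\beta_0)|\lesssim e(e+\Delta).\tag{9}$$

*(iv) Bounding $e$.* Taking coordinate vectors $c$ in (9) gives $|\beta-\beta_0|\lesssim\Delta+o(e)$. Now repeat the calculation for (8) with $\phi=h^\top\psi$. The remainder gains a factor $\|h\|_\infty$, and by (6) the right side is

$$\|h\|_2^2\,\{1+O(\|g(U)\|+\|h\|_\infty)\}.$$

Here we used that the density of $U$ is bounded below on the finitely many intervals $F$ of part (i). The left side is $O\{\|h\|_2(\Delta+|\beta-\beta_0|)\}$. Thus $\|h\|_2\lesssim\Delta+|\beta-\beta_0|$, and so $e\lesssim\Delta$.

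Finally, put $a=f_*/H'(\eta_0)$. This function is bounded, so Taylor's theorem for $H$ and (9) prove the lemma. ∎

*Proof of Theorem 1.* Let $t_n=n^{-1/4}/\log n$. Since $\alpha>1/2$, Lemma 1 shows that, with probability tending to one, $\theta_0\in\hat\Theta$ and $\|\eta_\theta-\eta_0\|\lesssim t_n$ on $\hat\Theta$.

Fix $a$ from Lemma 3. The class $\{a^\top(\mu_\theta-\mu_0):\theta\in\Theta\}$ has supremum-norm entropy $O(\iota^{-1/\alpha})$ at radius $\iota$. Its bracketing integral is finite, so it is Donsker (van der Vaart, 1998, Theorem 19.5). Asymptotic equicontinuity and Lemma 3 give

$$B(a)\le Ct_n^2+o_p(n^{-1/2})=o_p(n^{-1/2}).$$

Compare $\hat a$ with $a$, and then let $a$ approach $a_c$. This yields

$$\langle\hat a,\Omega\hat a\rangle_n+nB(\hat a)^2\le c^\top\mathcal I^{-1}c+o_p(1).$$

For smooth $x$ and $t=t_n/\log n$, the point $\theta_0+tx$ lies in $\hat\Theta$ with probability tending to one. Since $B(\hat a)/t=o_p(1)$, (5) gives $\langle\hat a,\mathcal A_0x\rangle_n\to c^\top b$. Lemma 2 therefore applies with $R_n=nB(\hat a)^2$. Both $\theta_0$ and $\tilde\theta$ lie in $\hat\Theta$, so

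$$|c^\top(\hat\beta_B-\beta_0)-\langle\hat a,\varepsilon\rangle_n|\le B(\hat a)=o_p(n^{-1/2}).$$

The main block omits only $o(n)$ subjects, and (3) follows. ∎

## Appendix C. Proof of Theorem 2

### C.1. The initial estimator and the linear fits

Along an admissible sequence,

$$|b|+\|g(U)\|+\|h\|_2\lesssim\|\mathcal A_0x\|.\tag{10}$$

Indeed, (A3) bounds $|b|$, and hence $\|g(U)+m_0'(U)h(T)^\top V\|$. Taking the conditional variance given $(T,U)$ and using (A6) bounds $\|h\|_2$. The bound on $\|g(U)\|$ follows.

**Lemma 4.** *There is $c_0\in(0,s/(2s+1))$, depending only on $q,s,\kappa$, such that with overwhelming probability*

$$|\tilde\beta-\beta_0|+\|\tilde w-w_0\|_\infty+\sup_{\mathcal U}\big(|\tilde m-m_0|+|\tilde m'-m_0'|\big)\le n^{-c_0}.$$

*Proof.* Let $x=(b,g,h)=\tilde\theta-\theta_0$. Suppose $|g'|\ge y$ at a point of $\mathcal U$. Then $|g'|\ge y/2$ on a subinterval of length $\gtrsim y^{1/(q-1)}$. So $|g|\gtrsim y^{q/(q-1)}$ on a subinterval of comparable length, whose measure is at least a fixed power of $y$, up to a constant, by (A5). Thus $\sup_{\mathcal U}|g'|$ is at most a constant times a positive power of $\|g(U)\|$. The same reasoning bounds $\sup_{\mathcal U}|g|$ in terms of $\|g(U)\|$, and $\|h\|_\infty$ in terms of $\|h\|_2$.

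On the event of Lemma 1, (A3) shows that $b$, $\|h\|_\infty$ and hence $\|g(U)\|$ are $o(1)$. So $\sup_{\mathcal U}|g'|=o(1)$, and

$$\tilde\eta-\eta_0=b^\top X+g(U)+m_0'(U)h(T)^\top V+o(1)|h(T)|.$$

By (10), $|b|+\|g(U)\|+\|h\|_2\prec\lambda_n$. Now apply the bounds of the first paragraph. ∎

By Lemma 4 and (A5), with overwhelming probability $\mathcal U_n\subset\mathcal U$, and corresponding endpoints are $\{1+o(1)\}/\log n$ apart.

For $\delta^\circ\in[\delta,n^{-c_0}]$, say that $\theta^\circ$ has *accuracy* $\delta^\circ$ if

$$\|w^\circ-w_0\|_\infty\prec\delta^\circ,\qquad|\beta^\circ-\beta_0|+\sup_{\mathcal U_n}|m^\circ-m_0|\prec\delta^\circ+(n\delta)^{-1/2}.$$

Give $\mathbb S(J,K)$ the norm defined by $|x|^2=|b|^2+\|g\|_2^2+\|h\|_2^2$. Write $|\ell|$ for the dual norm of a linear functional $\ell$.

**Lemma 5.** *Let $\theta^\circ$ have accuracy $\delta^\circ$. Let $J=\lceil n^{-\gamma}/\delta^\circ\rceil$, and let $K\le n^{1-\iota}$ for some $\iota>0$. The following hold on a fresh block with overwhelming probability, uniformly over $x\in\mathbb S(J,K)$.*

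*(i) $|x|\lesssim(\log n)^{\kappa/2}\|\mathcal A_0x\|$ and $\|\mathcal Ax-\mathcal A_0x\|=o(1)\|\mathcal A_0x\|$.*

*(ii) $\langle\mathcal Ax,W\mathcal Ax\rangle_n=\{1+o(1)\}\langle\mathcal Ax,W\mathcal Ax\rangle$, where $W$ is the identity or, on the main block, the matrix of Step 4.*

*(iii) For an index cell $F$ and a time cell $G$, the empirical masses of $\{U^\circ\in F\}$, $\{T\in G\}$ and their intersection are $O_\prec(1/J)$, $O_\prec(1/K)$ and $O_\prec\{1/(JK)+1/n\}$.*

*Proof.* The density of $U$ on $\mathcal U_n$ is $\gtrsim(\log n)^{-\kappa}$, so (10) gives the first part of (i). For the second part, we bound three contributions.

First, given $T$, a visit is dropped with probability $O(1/\log n)$. The $b$ and $h$ terms on dropped visits therefore have norm $o(|b|+\|h\|_2)$.

Second, let $y=\sup|U^\circ-U|$, so that $Jy\prec n^{-\gamma}$. On a cell $F$,

$$\sup_Fg^2\lesssim J\int_Fg^2,\qquad\sup_F(g')^2\lesssim J^3\int_Fg^2.\tag{11}$$

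Treating separately the values of $U$ within $y$ of a knot gives $\|g(U^\circ)-g(U)\|^2\lesssim(Jy+J^2y^2)\|g\|_2^2$.

Third, $H'(\eta^\circ)-H'(\eta_0)$ and $\tilde m'(U^\circ)-m_0'(U)$ are bounded by a negative power of $n$ on kept visits. These bounds and (10) prove (i).

By (i), $\sup|\mathcal Ax|^2\lesssim(J+K)(\log n)^\kappa\|\mathcal Ax\|^2$. Part (ii) now follows from the matrix Chernoff inequality (Tropp, 2012, Theorem 1.1). It states that an average of $N$ independent positive semidefinite $d\times d$ matrices, with mean $\mathbf I$ and norms at most $R$, is within $t\le1$ of $\mathbf I$ except with probability $2d\exp\{-t^2N/(3R)\}$.

If $U^\circ\in F$, then $U$ lies in an interval of length $O(1/J)$. So (iii) follows from (A5) and Bernstein's inequality. ∎

For a linear functional $\ell$, the fit $\hat x$ of a response $y$ satisfies $\ell(\hat x)=\langle a,y\rangle_n$ with weights $a=W\mathcal Ax_\ell$, for some $x_\ell\in\mathbb S(J,K)$. If $\ell$ does not depend on the responses in the block, then

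$$\langle a,\mathcal Ax\rangle_n=\ell(x),\qquad\|a\|_n\prec|\ell|,\qquad\langle a,\varepsilon\rangle_n\prec n^{-1/2}|\ell|.\tag{12}$$

The norm bound follows from Lemma 5. The last bound follows from the Marcinkiewicz–Zygmund inequality, since all conditional moments of $\varepsilon$ are bounded.

Put $h^\circ=w_0-w^\circ$. On kept visits, Taylor's theorem gives, uniformly,

$$Y=H'(\eta^\circ)\{\beta_0^\top X+m_0(U^\circ)+m_0'(U^\circ)h^\circ(T)^\top V\}+\varepsilon+O_\prec\{(\delta^\circ)^q+(n\delta)^{-1}\}.\tag{13}$$

Let $g_J$ be the piecewise linear interpolant of $m_0$. On $\mathcal U_n$ it satisfies $|g_J-m_0|\lesssim J^{-q}$ and $|g_J'-m_0'|\lesssim J^{1-q}$.

The function $h^\circ$ is a Hölder function plus a piecewise polynomial on $K(\delta)$ cells. Every $K$ that we use is a multiple of $K(\delta)$. So there is $h_K$ in the sieve with $\|h_K-h^\circ\|_\infty\lesssim K^{-s}$. Write $x_K=(\beta_0,g_J,h_K)$.

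### C.2. Analysis of Step 2

The starting value has accuracy $\delta_0$ by Lemma 4. We show that one update turns accuracy $\delta_j$ into accuracy $\delta_{j+1}$. By (13) and (4), we have $Y=\mathcal Ax_K+\varepsilon+r$ on kept visits, with

$$\|r\|_\infty\prec J^{-q}+\delta+n^{-c_0}\delta_j+\delta_j^q+(n\delta)^{-1}\lesssim\delta_{j+1}.$$

Thus $\hat x-x_K$ is the sum of the fits of $\varepsilon$ and of $r$.

Point evaluations of $g$ and $h$ have dual norms $O(\sqrt J)$ and $O(\sqrt K)$. Apply (12) at a fixed number of points in each cell. The three components of the fit of $\varepsilon$ then have supremum norms $O_\prec(n^{-1/2})$, $O_\prec\{(n\delta)^{-1/2}\}$ and $O_\prec(\delta)$.

Let $x=(b,g,h)$ be the fit of $r$. Lemma 5 gives $|x|\prec\|r\|_\infty$. For a time cell $G$, the normal equations show that $\mathcal A(0,0,h1_G)$ is an orthogonal projection of $\{r-\mathcal A(b,g,0)\}1_G(T)$. Since $JK\lesssim n$ in this step, Lemma 5 and (11) give

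$$K^{-1/2}\sup_G|h|\lesssim\|h1_G\|_2\prec\big\|\{r-\mathcal A(b,g,0)\}1_G(T)\big\|_n\prec K^{-1/2}(\|r\|_\infty+|x|).$$

So $\|h\|_\infty\prec\delta_{j+1}$. The same argument on index cells gives $\|g\|_\infty\prec\delta_{j+1}$. This completes the induction, and Step 2 ends with accuracy $\delta$.

### C.3. Analysis of Step 3

Write $K_j=K(e_j)$. We prove by induction that an estimator $\hat x$ of level $j$ satisfies

$$\ell(\hat x-x_{K_j})\prec e_j|\ell|.\tag{14}$$

The bound is claimed uniformly over all functionals $\ell$ that depend only on data outside the Step 3 blocks used for $\hat x$.

At level $0$, (13) gives $Y=\mathcal Ax_{K_0}+\varepsilon+O_\prec(\delta)$, so (14) follows from (12).

Assume (14) at level $j$, and consider a corrected fit over $\mathbb S(J,K)$. By (4) and the definition of $e_*$, the quantities $J^{-q}$, $J^{1-q}\delta$, $\delta^q$, $(n\delta)^{-1}$ and $n^{-c_0}e_j$ are all $O(n^{-\gamma}e_j)$. Therefore (13) gives

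$$Y-\mathcal B(\hat g,\check h)=\mathcal Ax_K+\varepsilon-\{\mathcal B(\hat g,\check h)-\mathcal B(g_J,h_{K_j})\}+O_\prec(n^{-\gamma}e_j+K^{-s}).$$

Put $\bar g=\hat g-g_J$ and $\bar h=\check h-h_{K_j}$. The term in braces equals

$$H'(\eta^\circ)\big\{\bar g'\,h_{K_j}+(g_J'-\tilde m')\,\bar h+\bar g'\,\bar h\big\}^\top V.\tag{15}$$

Let $a$ be the weights for $\ell$ in (12). They do not depend on the Step 3 blocks of either level-$j$ estimator. We bound the inner product of $a$ with each term of (15).

The first term gives a linear functional of $\bar g$. By (11) and Lemma 5(iii), its norm is $O_\prec(J\delta|\ell|)=O_\prec(n^{-\gamma}|\ell|)$. The second term gives a linear functional of $\bar h$, with norm $O_\prec\{(J^{1-q}+n^{-c_0})|\ell|\}=O_\prec(n^{-\gamma}|\ell|)$. By (14), each contributes $O_\prec(n^{-\gamma}e_j|\ell|)$.

For the third term, take orthonormal bases $(\phi_i)$ and $(\psi_l)$ of the two function spaces, with each element supported on one cell. Define

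$$\Gamma_{il}=\langle a,\,H'(\eta^\circ)\phi_i'(U^\circ)\psi_l(T)^\top V\rangle_n.$$

The Cauchy–Schwarz inequality on each product of cells, with Lemma 5(iii), gives

$$\sum_{i,l}\Gamma_{il}^2\prec J^3K_j\Big(\frac1{JK_j}+\frac1n\Big)|\ell|^2.$$

Apply (14) to $\check h$, once for each row of $\Gamma$. In coordinates, this gives $|\Gamma\bar h|\prec e_j(\sum\Gamma_{il}^2)^{1/2}$. The vector $\Gamma\bar h$ does not depend on the Step 3 blocks used for $\hat g$, so (14) applies a second time. The third term therefore contributes

$$O_\prec\big\{e_j^2\,(J^2+J^3K_j/n)^{1/2}|\ell|\big\}.$$

Since $s>1/2$ and $e_j\le\delta$, we have $K_je_j^2\lesssim\delta^{2-1/s}$. Also $n^{-1}=\delta^{2+1/s}$. Hence

$$e_j^2(J^2+J^3K_j/n)\lesssim J^2\delta^2+J^3\delta^4\lesssim n^{-2\gamma}.$$

So the third contribution is also $O_\prec(n^{-\gamma}e_j|\ell|)$. We have shown that the corrected fit satisfies

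$$\ell(\hat x-x_K)=\langle a,\varepsilon\rangle_n+O_\prec\{(n^{-\gamma}e_j+K^{-s})|\ell|\}.\tag{16}$$

Taking $K=K_{j+1}$ proves (14) at level $j+1$.

### C.4. Analysis of Step 4

Here $K\lesssim n^{(1/2+\gamma)/s}$, so Lemma 5 applies by (4). The Step 3 blocks are fresh, so $\Omega$ does not depend on them. The argument for (16), with $\ell(x)=c^\top b$ and $\hat a=\hat Ac$, gives

$$c^\top(\hat\beta_C-\beta_0)=\langle\hat a,\varepsilon\rangle_n+O_\prec(n^{-\gamma}e_*).\tag{17}$$

This proves (a). From now on $q>1+1/(2s)$, so $e_*=n^{-1/2}$.

*Part (b).* The least squares weights satisfy

$$\langle\hat a,\Omega\hat a\rangle_n=\sup_{x\in\mathbb S(J,K)}\frac{(c^\top b)^2}{\langle\mathcal Ax,W\mathcal Ax\rangle_n}.\tag{18}$$

By (10) and Lemma 5, $\|\hat a\|_n\lesssim|c|$. Taking $x=(c,0,0)$ gives $\|\hat a\|_n\gtrsim|c|$. Moreover, $\max_i|\hat a_i|^2\prec(J+K)|c|^2$, which is $o_p(n)$. Lyapunov's theorem therefore applies to $\langle\hat a,\varepsilon\rangle_n$, conditionally on the covariates and the other blocks.

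The conditional variance of $\mathbb P_n(\hat a^\top\varepsilon)^2$ is $O(\max_i|\hat a_i|^2\|\hat a\|_n^2/n)=o_p(1)$. Also $H(\eta^\circ)-\mu_0$ tends to zero uniformly on kept visits. Hence $c^\top\hat\Lambda c=\langle\hat a,\Sigma\hat a\rangle_n+o_p(1)$, and (b) follows from (17).

*Uniform integrability.* For (c) and (d), we first show that $|\xi_c|^2$ is uniformly integrable along the sequence. The argument is a form of hole filling (Widman, 1971).

By (10), the range of $\mathcal A_0$ is closed. So $\xi_c=\mathcal A_0(b,g,h)$ with $|b|+\|g(U)\|+\|h\|_2\lesssim1$. For $y\ge1$, put

$$x_y=(0,\ g1\{|g|>y\},\ h1\{|h|>y\}),$$

$$F_l(y)=E\sum_k\big[|g(U_k)|^l1\{|g(U_k)|>y\}+|h(T_k)|^l1\{|h(T_k)|>y\}\big].$$

We have $\langle\Sigma^{-1}\xi_c,\mathcal A_0x_y\rangle=0$ and $|\xi_c-\mathcal A_0x_y|\lesssim y$. With (10), these give $F_2(y)\le CyF_1(y)$ for a constant $C\ge1$. Splitting at the level $2Cy$ gives

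$$yF_1(y)\le F_2(y)-F_2(2Cy)+F_2(y)/(2C).$$

Thus $F_2(2Cy)\le\{1-1/(2C)\}F_2(y)$. Iterating this inequality proves uniform integrability.

*Parts (c) and (d).* Let $a_c^\circ$ equal $a_c$ on kept visits and zero elsewhere. A subject has a dropped visit with probability $O(1/\log n)$, so $\|a_c^\circ-a_c\|=o_p(1)$. In both (c) and (d), it follows that $\langle a_c^\circ,\Omega a_c^\circ\rangle=c^\top\mathcal I^{-1}c+o_p(1)$. By (2), Lemma 5(i) and the Cauchy–Schwarz inequality,

$$|c^\top b|\le|\langle a_c^\circ,\mathcal Ax\rangle|+o(1)\|\mathcal Ax\|\le\{(c^\top\mathcal I^{-1}c)^{1/2}+o_p(1)\}\langle\mathcal Ax,W\mathcal Ax\rangle^{1/2}.$$

So (18) and Lemma 5(ii) give $\langle\hat a,\Omega\hat a\rangle_n\le c^\top\mathcal I^{-1}c+o_p(1)$. If $\sup|\Omega-\Sigma|=o_p(1)$, we may replace $\Omega$ by $\Sigma$, which proves (c).

For (d), let $x$ be smooth and let $x_n$ be its sieve approximation with the same $b$. Then $\|\mathcal Ax_n-\mathcal A_0x\|_n=o_p(1)$ and $\langle\hat a,\mathcal Ax_n\rangle_n=c^\top b$. Lemma 2 with $R_n=0$, together with (17), gives (3). ∎

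## Appendix D. Proof of Theorem 3

Write $Z=(\bar Z-V/2,\ \bar Z+V/2)$ and $w=(1/2-\zeta,\ 1/2+\zeta)$, so that the index is $\bar Z+\zeta(T)V$. We specify $m$ on $[-2,2]$ and extend it in a fixed smooth, bounded way.

Each construction gives two priors, indexed by $\sigma=\pm1$. Suppose that their values of $\beta$ differ by $2y$ and that the two mixture laws of the sample have total variation distance $v$. Then, under some law in the support of the priors, the estimator errs by at least $y$ with probability at least $(1-v)/2$.

### D.1. The threshold in $q$

Let $s>1/2$. Divide $[0,1]$ into $k$ equal cells, where $k\to\infty$, and take $R\lesssim k^{-s}$. Put $\omega=\pi/R$ and $a=R^q$.

Let $T$ be uniform. Given $T$, let $\bar Z$ be uniform on $[-1,1]$ if $T$ is in the middle third of its cell, and uniform on $[-1,0]$ otherwise. Let $V$ be an independent fair coin with values $0$ and $1$.

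Fix a nonzero smooth $\phi$ supported in $[1/4,3/4]$. Let $\psi_j$ be a fixed smooth bump, rescaled to cell $j$, with values in $[0,1]$ and equal to one on the middle third. For bounded numbers $B_j$, set

$$X=(1-V)\phi(\bar Z)\sin\omega\bar Z,\quad\beta_0=-\sigma a,\quad m_0(u)=u+\sigma a\,\phi(u)\sin\omega u,\quad\zeta_0=R\sum_jB_j\psi_j.$$

The errors are standard normal. The covariate law does not depend on $\sigma$ or on the $B_j$. When $V=0$, the mean is $\bar Z$. When $V=1$ and $T$ is in cell $j$, the mean is

$$\bar Z+RB_j\psi_j(T)+\sigma a\,\phi(\bar Z+RB_j)\sin(\omega\bar Z+\pi B_j).\tag{19}$$

This formula also holds outside the middle third for large $k$, because there $\bar Z\le0$ and the last term vanishes.

*Admissibility.* The Hölder norms are bounded, since $a\omega^q$ and $Rk^s$ are bounded. Also $m_0'\to1$ uniformly on $[-2,2]$.

The density of $(T,U)$ is bounded, and that of $U$ is bounded below on $[-1,1]$. The support of $U$ extends beyond $[-1,1]$ by $O(R)$, and there its density is $\gtrsim1/k\gtrsim R^2$. So (A5) holds with $\kappa=2$. Given $T$ and $U\in[-3/4,-1/4]$, the variable $V$ is a fair coin, which gives (A6).

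If $T$ is in a middle third and $U\in[1/4,3/4]$, then

$$\operatorname{var}\{X-m_0'(U)h(T)V\mid T,U\}=\tfrac14\{\phi(U)\sin\omega U+m_0'(U)h(T)\}^2.$$

We have $\int\phi^2\sin^2\omega u\,du\to\frac12\int\phi^2$ and $\int m_0'\phi\sin\omega u\,du\to0$. So $\mathcal I$ is eventually bounded below by an absolute constant.

Finally, suppose $\|\eta_{\theta_n}-\eta_0\|\to0$. On $V=0$, this means that $m_n(u)-u+\beta_n\phi(u)\sin\omega u\to0$ in $L_2[-1,1]$. Integrate against $\phi(u)\sin\omega u$. The $m_n$ are uniformly Lipschitz, so $\beta_n\to0$, and then $m_n(u)\to u$ uniformly on $[-1,1]$. On $V=1$ and $\bar Z\in[-1/2,0]$, it follows that $\zeta_n\to0$ in $L_2$, and hence uniformly. Thus (A3) holds.

*Proof of (a).* We use priors with matching moments, as in Lepski, Nemirovski and Spokoiny (1999). Take $k=\lceil n^{1/(2s+1)+\iota'}\rceil$ with $\iota'>0$ small, and $R=k^{-s}/\log n$. For a fixed integer $l$, draw the $B_j$ independently from the binomial$(l,1/2)$ law conditioned on $(-1)^{B_j}=\sigma$. Then $\sigma\sin(\omega\bar Z+\pi B_j)=\sin\omega\bar Z$.

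Condition on the covariates, and let $N_j$ be the number of observations in cell $j$. Given $B_j=b$, their responses have a Gaussian density $p_b$ with identity covariance and means

$$\bar Z+V\{Rb\,\psi_j(T)+a\,\phi(\bar Z+Rb)\sin\omega\bar Z\}.$$

This expression does not involve $\sigma$, and it defines $p_b$ for all real $b$. The $i$th derivative of the mean vector in $b$ has norm $O\{(R\sqrt{N_j})^i\}$. The $L_1$ norm of a mixed directional derivative of the standard Gaussian density is at most a dimension-free constant times the product of the lengths of the directions. The chain rule therefore gives $\|\partial_b^lp_b\|_1\lesssim(R\sqrt{N_j})^l$.

The two mixtures for the cell differ by

$$2^{1-l}\sum_{b=0}^l(-1)^b\binom lb p_b.$$

This is a multiple of an $l$th finite difference, so it obeys the same bound. With probability tending to one, $\max_jN_j\le2n/k$. On that event, the total variation distance for the whole sample is

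$$O\{k(R^2n/k)^{l/2}\}=O\{k\,n^{-(2s+1)\iota'l/2}\}.$$

It tends to zero when $l$ is large. Since $a=R^q\ge n^{-qs/(2s+1)-\iota}$ for small $\iota'$ and large $n$, (a) follows. ∎

*Proof of (b) when $s>1/2$.* Let the $B_j$ be independent and uniform on $\{\pm1/2\}$. After subtracting $\bar Z$, the mean (19) becomes

$$2B_j\{R\psi_j(T)/2+\sigma a\,\phi(\bar Z)\cos\omega\bar Z\}+O(aR).$$

Dropping the last term changes the law of the sample by $O(\sqrt n\,aR)$ in total variation.

Let $G_v=\frac12N(v,\mathbf I)+\frac12N(-v,\mathbf I)$. Its score in a direction $e$ is $e^\top y\tanh(v^\top y)-e^\top v$. The information is at most $E\{(e^\top y)^2\tanh^2(v^\top y)\}\lesssim|e|^2|v|^2$. To see this, use $|\tanh t|\le|t|$ when $|v|\le1$, and $|\tanh t|\le1$ otherwise.

Integrating along a segment shows that the squared Hellinger distance in cell $j$ is $O(N_j^2a^2R^2)$. For $k\le n$, the expected sum over the cells is $O(a^2R^2n^2/k)$.

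Choose $a=An^{-1/2}$, $R=a^{1/q}$ and $k=\lceil CA^2nR^2\rceil$. For a large constant $C$, the total variation distance is eventually at most $1/2$. When $q=1+1/(2s)$, we have $R\asymp n^{-s/(2s+1)}$ and $k\asymp n^{1/(2s+1)}$. So $Rk^s$ is bounded, as required. ∎

### D.2. The threshold in $s$

We perturb the design and the mean with the same random signs, following Robins et al. (2009). Let $s\le1/2$, and let $(T,\bar Z,V)$ be uniform on $[0,1]\times[-1/4,1/4]\times[-1,1]$. Let $X=VS$, where $S=\pm1$ and $E(S\mid T,Z)=f(T)$. Let $D=\pm1$ have mean

$$\mu=\bar Z+V\{\beta S+\zeta(T)\},$$

where $|\beta|\le1/8$, $|\zeta|\le1/8$ and $|f|\le1/2$. Thus $m(u)=u$.

*Checking the conditions.* Conditions (A1), (A2), (A4) and (A6) are immediate when $\|\zeta\|_{(s)}$ is bounded. The inequality $\operatorname{var}(X\mid T,Z)\ge3V^2/4$ bounds $\mathcal I$ below and identifies $\beta$. Letting $V\to0$ identifies $m$ on $[-1/4,1/4]$, and small nonzero $V$ then identifies $\zeta$. Compactness gives (A3) along sequences.

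For small $y$, the set on which $|\zeta|\ge\|\zeta\|_\infty-y/2$ has length $\gtrsim y^{1/s}$. Restricting $V$ to a suitable interval of length $y$ shows that the density of $U$ is $\gtrsim y^{1+1/s}$ at distance $y$ from an endpoint of its support. This gives (A5).

*The priors.* Let $\psi(y)=\cos(\pi y/2)1\{|y|\le1\}$, and put $r(t)=\sum_jB_j\psi(kt-j)$ with independent random signs $B_j$. Then $Er(t)=0$, $Er(t)^2=1$, $|r|\le\sqrt2$ and $\|r\|_{(s)}\lesssim k^s$. Given a center $(\beta^*,\zeta^*,f^*)$ with $f^*$ Lipschitz, set

$$\beta=\beta^*-\sigma a\tau,\qquad\zeta=\zeta^*+\sigma a(r+\tau f^*),\qquad f=f^*+\tau\{1-(f^*)^2\}r.$$

Write $y=S-f^*(T)$. Relative to the center, the probability of $S$ is multiplied by $1+\tau ry$, and the mean of $D$ changes by $\sigma aV(r-\tau y)$. Averaging over the signs gives

$$E\{(1+\tau ry)(r-\tau y)\}=0.$$

So the mixture law of a single observation does not depend on $\sigma$.

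Condition on the times. Call an observation isolated if no other time is within $2/k$ of its own. An isolated observation shares no sign with any other, so it contributes the same independent factor to both mixtures. The expected number of other observations is at most $4n^2/k$. For fixed signs, each contributes $O(a^2)$ to the squared Hellinger distance. By joint convexity, the squared Hellinger distance between the mixtures is

$$O(a^2n^2/k).\tag{20}$$

*Proof of (b) when $s\le1/2$.* Take the center $(0,0,0)$, with $\tau=1/4$, $a=4An^{-1/2}$ and $k=\lceil CA^2n\rceil$. Then $ak^s$ is bounded, and (20) is small when $C$ is large. The values of $\beta$ are $\mp An^{-1/2}$, and $\Sigma\to1-\bar Z^2$ uniformly. ∎

*Proof of (c).* Failure at a fixed law, despite positive information, is the phenomenon found by Ritov and Bickel (1990). We obtain it from Baire's theorem.

Consider the triples with $|\beta|\le1/8$, $\|\zeta\|_{(s)}\le1/8$ and $|f|\le1/2$. They form a complete space in the metric given by $|\beta|+\|\zeta\|_\infty+\|f\|_1$. The law of an observation is continuous in total variation on this space. Hence the sets

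$$\mathcal F_N=\big\{(\beta,\zeta,f):E\min(1,\sqrt n\,|\hat\beta-\beta|/N)\le1/4\text{ for all }n\ge N\big\}$$

are closed. If $\sqrt n(\hat\beta-\beta)$ were tight at every law, these sets would cover the space. One of them would then contain an open ball.

Choose a center in that ball at which all three bounds are strict and $f^*$ is Lipschitz. Such centers are dense. Take

$$k=\lceil n^{2/(2s+1)}\rceil,\qquad a=k^{-s}/\log n,\qquad\tau=1/\log n.$$

For large $n$, both priors are supported in the ball, and (20) tends to zero. Since $s<1/2$, we also have $\sqrt n\,a\tau\to\infty$. So at some point of the ball, the expectation defining $\mathcal F_N$ is at least $1/2-o(1)$. This is a contradiction. ∎
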